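# A T(1) theorem for the Neumann sieve: two-sided operator estimates for arbitrary holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the norm-resolvent distance between the Laplacian on a Neumann sieve and the Laplacian with a $\delta'$ interface condition. The holes form an arbitrary open set, and the constants do not depend on it. The wall may be curved and may meet the outer boundary. In dimensions two and three, the operator norm of the error is comparable to the error for one fixed right-hand side. The same theorem holds for arbitrary Dirichlet perforations. We deduce sharp rates for periodic sieves, and the optimal rate $N^{-1/2}$ for $N$ random holes in three dimensions.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$. All functions are real-valued. We consider two geometries.

* **(F)** $\Omega=\mathbb R^n$ and $t(x)=x_n$.
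* **(B)** $\Omega$ is a bounded smooth domain. The function $t$ is smooth, $\nabla t\ne0$ on $\{t=0\}$, and this hypersurface meets $\Omega$ and is transversal to (or disjoint from) $\partial\Omega$.

Put $\Gamma=\Omega\cap\{t=0\}$, $\Omega^\pm=\Omega\cap\{\pm t>0\}$ and $O=\Omega^+\cup\Omega^-$. Let $\nu$ be the unit normal to $\Gamma$ pointing into $\Omega^+$, and $\mu$ the outer unit normal to $\partial\Omega$. We write $1_+$ for the indicator of $\Omega^+$ and $[v]=v^+-v^-$ for the jump across $\Gamma$. The $L^2$ norm and the $L^2$ operator norm are denoted by $\|\cdot\|$, and the $H^k(O)$ norm by $\|\cdot\|_k$.

Let $\gamma\ge0$ be a function on $\Gamma$ with $\|\gamma\|_\infty+\operatorname{Lip}\gamma\le L$. Set
$$e(u,v)=\int_O(\nabla u\cdot\nabla v+uv),\qquad a(u,v)=e(u,v)+\int_\Gamma\gamma[u][v].$$
The set of holes is an **arbitrary** relatively open set $D\subset\Gamma$. Let
$$V_D=\{v\in H^1(O):[v]=0\text{ on }D\}=H^1(O\cup D).$$
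Define $R_Df\in V_D$ and $R^\gamma f\in H^1(O)$ by
$$e(R_Df,v)=(f,v)\quad(v\in V_D),\qquad a(R^\gamma f,v)=(f,v)\quad(v\in H^1(O)).$$
Thus $R_D$ is the resolvent of the Neumann Laplacian on the sieve domain $O\cup D$, and $R^\gamma$ is the resolvent for the $\delta'$ condition $\partial_\nu u^\pm=\gamma[u]$. We study
$$T=R_D-R^\gamma .$$
Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $\Omega,\Gamma,L$. They never depend on $D$.

### 1.2. Previous results

Qualitative convergence is classical [3, 4] and is known for very general sieves [5].

Khrabustovskyi [1] proved upper bounds for $\|T\|$. He assumes a flat wall, small well-separated holes, and a quantitative hypothesis on their capacities. For critical $\varepsilon$-periodic circular holes his rates are $\varepsilon^{1/2}$ for $n=3$, $\varepsilon^{1/2}|\log\varepsilon|$ for $n=4$, and $\varepsilon^{1/(n-2)}$ for $n\ge5$. The sequel [2] treats thick walls, with a bound that in the critical regime contains the square root of the spacing. Both papers leave open the case in which the perforated wall meets $\partial\Omega$. For random sieves, Baştuğ [6] proved convergence without a rate.

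For Dirichlet holes, operator estimates under geometric hypotheses appear in [7, 8, 9]. Rates and fluctuations for random Dirichlet holes appear in [10, 11]. For a planar periodic problem with alternating boundary conditions, a nearly linear rate was obtained in [12] with an $\varepsilon$-dependent effective coefficient. Some of the known estimates are sharp on examples. I know of no earlier estimate that is sharp for every configuration of holes.

### 1.3. New results

The *cell function* $b$ is the unique bounded function such that $1_++b$ belongs locally to $V_D$ and
$$e(b,v)=\int_\Gamma\gamma[v]\qquad\text{for all }v\in V_D\text{ of bounded support.}\tag{1}$$
In other words, $(1-\Delta)b=0$ in $O$, $\partial_\mu b=0$, and $\partial_\nu b=-\gamma$ on the wall $\Gamma\setminus D$. Across $D$ the flux is continuous and $[b]=-1$.

Its *defect* is the distribution $\lambda=\gamma[b]-\partial_\nu b$ on $\Gamma$, defined by $\langle\lambda,\varphi\rangle=a(b,1_+\varphi)$. Put
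$$\mathcal N=\{h\in H^2(\Omega):\partial_\nu h=0\text{ on }\Gamma,\ \partial_\mu h=0\text{ on }\partial\Omega\},$$
$$\kappa=\sup\{|\langle\lambda,hk\rangle|:h,k\in\mathcal N,\ \|h\|_2,\|k\|_2\le1\}.$$
If $\overline\Gamma$ does not meet $\partial\Omega$, then $\kappa$ is equivalent to the norm of $\lambda$ as a multiplier $H^{3/2}(\Gamma)\to H^{-3/2}(\Gamma)$. Finally, extending $b$ by zero, let
$$m=\sup_{x,\ 0<r\le1}r^{2-n/2}\|b\|_{L^2(B(x,r))},\qquad M_j=\sup_{\|v\|_j\le1}\|bv\|\quad(j=1,2).$$

**Theorem 1 (arbitrary sieves).** In both geometries the following hold for every $D$.

1. $\|R_D-R^\gamma\|\asymp\kappa$.
2. $m\lesssim\|T\|\lesssim M_2\le M_1\lesssim\|T\|^{1/2}$. In particular, for $n\le3$,
$$\|R_D-R^\gamma\|\asymp\sup_x\|b\|_{L^2(B(x,1))}.$$
3. There is a bounded linear map $f\mapsto h_f$ from $L^2$ to $\mathcal N$, independent of $D$, such that
$$\|R_Df-R^\gamma f-bh_f\|_1\lesssim M_1\|f\|.$$
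4. In case (B) there is $f_0$, independent of $D$, with $\|f_0\|\lesssim1$ and $b=Tf_0$. Hence, for $n\le3$,
$$\|R_D-R^\gamma\|\asymp\|(R_D-R^\gamma)f_0\|.$$

So $\kappa\to0$ is necessary and sufficient for norm-resolvent convergence, and $\kappa$ is the exact rate. The unbounded domains of [1] reduce to (F); see the remark at the end of Section 3.

The same result holds for the crushed ice problem. Let $\Omega$ be $\mathbb R^n$ or a bounded smooth domain, with no wall, so that $O=\Omega$. Let $K\subset\overline\Omega$ be any closed set. Let $V_K$ be the closure in $H^1(\Omega)$ of the functions vanishing near $K$, and $R_K$ the resolvent of $e$ on $V_K$. For measurable $0\le q\le L$, let $R^q=(1-\Delta+q)^{-1}$ with Neumann conditions.

**Theorem 2 (arbitrary Dirichlet holes).** Put $b=R_K(1+q)-1$, taking the bounded solution if $\Omega=\mathbb R^n$. Put $\langle\lambda,\varphi\rangle=e(b,\varphi)+\int qb\varphi$ and $\mathcal N=\{h\in H^2(\Omega):\partial_\mu h=0\}$. Then all statements of Theorem 1 hold for $T=R_K-R^q$, with $h_f=R^qf$, $f_0=1+q$, and constants independent of $K$.

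We next give explicit rates. Let $\operatorname{cap}$ be the Newtonian capacity, normalized as $\inf\int|\nabla U|^2$.

**Theorem 3 (periodic sieves).** In case (F) with $n\ge3$, fix $\gamma_*>0$ and a nonempty bounded open set $H\subset\Gamma$. Let $D=\varepsilon\mathbb Z^{n-1}+dH$, where $\operatorname{cap}(dH)=4\gamma_*\varepsilon^{n-1}$. There are numbers $\gamma_\varepsilon$ such that, for small $\varepsilon$ and all constants $\gamma\in[0,L]$,
$$\|R_D-R^\gamma\|\asymp M_1\asymp|\gamma-\gamma_\varepsilon|+\omega_\varepsilon,\qquad
\omega_\varepsilon=\begin{cases}\varepsilon^{3/2},&n=3,\\ \varepsilon^{3/2}|\log\varepsilon|^{1/2},&n=4,\\ \varepsilon^{(n-1)/(n-2)},&n\ge5.\end{cases}$$
The constants depend on $n,H,\gamma_*,L$. Moreover,
$$\gamma_\varepsilon^{-1}=\gamma_*^{-1}+4c_n\varepsilon+o(\varepsilon),$$
where $c_n$ depends only on $n$, and $c_3<0$.

With the classical coefficient $\gamma_*$, the error is therefore $O(\varepsilon)$ in all dimensions $n\ge3$, and exactly of order $\varepsilon$ for $n=3$. With $\gamma_\varepsilon$ it is of order $\omega_\varepsilon$. For $n=3$, no other arrangement of comparably many small holes does better (Proposition 9).

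**Theorem 4 (random sieves).** In case (B) with $n=3$, let $I=\int_\Gamma\gamma>0$. Let $x_1,\dots,x_N$ be independent points of $\Gamma$ with density $\gamma/I$. Let $D$ be the part of $\Gamma$ covered by the geodesic discs of $\{t=0\}$ with centres $x_k$ and radius $d=I/(2N)$. For large $N$ and all $\tau>0$,
$$\mathbb P\big(\|R_D-R^\gamma\|>\tau N^{-1/2}\big)\le Ce^{-c\tau^2}.$$
Conversely, for every deterministic operator $S$, which may depend on $N$,
$$\mathbb P\big(\|R_D-S\|\ge N^{-1/2}\big)\ge c'>0 .$$
Here $C,c$ depend on $\Omega,\Gamma,L,I$, and $c'$ depends on $\Omega,\Gamma,\gamma$.

The discs may overlap and may reach $\partial\Omega$. Thick walls and the limit $\gamma=\infty$ are not treated in this paper.

**Method.** That a single solution determines the limit qualitatively, and yields a multiplicative corrector, is an idea of Dal Maso and Garroni [13]. A multiplicative corrector also appears in [12]. Multiplier norms were used as convergence criteria for perturbed coefficients in [14]. The main new steps here are the exact identity (7) and a multiscale argument that bounds its nonlinear terms by either of its other two terms.

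## 2. Preliminaries

Fix a smooth vector field $X$ with $X\cdot\nu=1$ on $\Gamma$ and $X\cdot\mu=0$ on $\partial\Omega$. It exists by transversality; in case (F) take $X=\nu$. Extend $\gamma$ to a bounded Lipschitz function on $\Omega$.

**Lemma 5.**

(a) Let $u$ solve $(1-\Delta)u=f$ in $\Omega^\pm$ weakly, with $\partial_\nu u=\psi$ on $\Gamma$ and $\partial_\mu u=0$ on the rest of $\partial\Omega^\pm$. Then $\|u\|_{H^2(\Omega^\pm)}\lesssim\|f\|+\|\psi\|_{H^{1/2}(\Gamma)}$.

(b) Every $u\in H^2(\Omega^\pm)$ with $\partial_\mu u=0$ on $\partial\Omega\cap\partial\Omega^\pm$ has an extension $\bar u\in H^2(\Omega)$ with $\partial_\mu\bar u=0$ on all of $\partial\Omega$. The extension is linear and bounded.

(c) We have $\|R^\gamma f\|_2\lesssim\|f\|$, and there is a bounded linear map $f\mapsto h_f\in\mathcal N$ with $h_f=[R^\gamma f]$ on $\Gamma$. Conversely, for each $h\in\mathcal N$ there is $f$ with $[R^\gamma f]=h$ on $\Gamma$ and $\|f\|\lesssim\|h\|_2$.

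*Proof.* Parts (a) and (b) are classical in case (F), so consider case (B).

(a) Extend $\psi$ to $H^1(\Omega)$. The field $\nabla u-\psi X$ has divergence and curl in $L^2(\Omega^\pm)$, and zero normal component on $\partial\Omega^\pm$. On a compact domain with corners, that is, one locally diffeomorphic to $\{y_1,\dots,y_j\ge0\}$, every such $L^2$ field belongs to $H^1$ [15, Corollary 4.2]. By transversality, $\Omega^\pm$ is of this type. The estimate follows from the closed graph theorem.

(b) Consider $\Omega^-$. Apply a bounded $H^2$ extension operator, and let $\psi\in H^{1/2}(\partial\Omega)$ be the normal derivative of the result. It vanishes where $t<0$. It suffices to subtract a function $z\in H^2(\Omega)$ that vanishes in $\Omega^-$ and has $\partial_\mu z=\psi$.

By a partition of unity, work in coordinates $(s,\xi)$ with $\Omega=\{s>0\}$. If the chart meets $\overline\Gamma$, take $t$ as one of the coordinates $\xi$. Let $\phi_s$ be a mollifier at scale $s$ in $\xi$, supported in $\{t>0\}$ for such a chart. Put
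$$z=s\,\phi_s*(\psi/\partial_\mu s),$$
multiplied by a cutoff equal to $1$ near $\operatorname{supp}\psi$. Plancherel's theorem gives $\|z\|_{H^2}\lesssim\|\psi\|_{H^{1/2}}$. Also $z=0$ and $\partial_\mu z=\psi$ at $s=0$, and $z=0$ for $t<0$.

(c) Let $u=R^\gamma f$. Since $\gamma[u]\in H^{1/2}(\Gamma)$, part (a) gives $\|u\|_2\lesssim\|f\|$. Put $h_f=\overline{u^+}-\overline{u^-}$. It lies in $\mathcal N$ because $\partial_\nu u^+=\partial_\nu u^-$.

Conversely, given $h$, parts (a) and (b) provide $\zeta\in H^2(\Omega)$ with $\partial_\nu\zeta=\gamma h$, $\partial_\mu\zeta=0$ and $\|\zeta\|_2\lesssim\|h\|_2$. Take $u=1_+h+\zeta$ and $f=(1-\Delta)u$ in $O$. ∎

**Lemma 6.** There is $r_0>0$ such that, for $x\in\overline\Omega$ and $r\le r_0$, some $h\in\mathcal N$ satisfies $h=1$ on $B(x,r)\cap\Omega$ and $\|h\|_2\lesssim r^{n/2-2}$.

*Proof.* Away from $\Gamma\cup\partial\Omega$, use a standard cutoff. Near only one of these surfaces, use a product of tangential and normal cutoffs in Fermi coordinates. In the remaining case, after enlarging the ball by a bounded factor, we may assume that $x$ lies on the edge $\overline\Gamma\cap\partial\Omega$.

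Use coordinates $(s,t,y)$ centred at $x$. Here $s$ is the distance to $\partial\Omega$, and $y$ parametrizes the nearest point of the edge. Let $\eta\in C_c^\infty(\mathbb R)$ be even and equal to $1$ on a large interval, and put $h_0=\eta(s/r)\eta(t/r)\eta(|y|/r)$. Extend $\mu,\nu$ smoothly and set
$$h=h_0-s\,\eta(s/t)\frac{\partial_\mu h_0}{\partial_\mu s}-t\,\eta(t/s)\frac{\partial_\nu h_0}{\partial_\nu t}.$$
Both Neumann conditions hold, and $h=1$ on $B(x,r)\cap\Omega$.

The functions $\partial_\mu h_0$ and $\partial_\nu h_0$ vanish on the edge, so they are $O((|s|+|t|)r^{-2})$. The factors $s\eta(s/t)$ and $t\eta(t/s)$ are homogeneous of degree one. Hence $|\nabla^jh|\lesssim r^{-j}$ for $j\le2$, and $h$ is supported in $B(x,Cr)$. ∎

**Lemma 7.** Let $\gamma'\ge0$ be bounded, $p>n/2$, and $B=B(x,r)$ with $r\le1$. Suppose that $y$ belongs locally to $V_D$ and
$$e(y,v)+\int_\Gamma\gamma'[y][v]=\int_O(F_0v+F\cdot\nabla v)$$
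for all $v\in V_D$ supported in $B$. Then, uniformly in $D$ and $\gamma'$,
$$\sup_{B(x,r/2)}|y|\lesssim_p r^{-n/2}\|y\|_{L^2(B)}+\|F_0\|_{L^p(B)}+\|F\|_\infty .$$

*Proof.* Moser's iteration [16, §§8.5–8.6] uses only the Sobolev inequality and test functions $\eta^2G(y)$, where $\eta$ is a cutoff and $G$ is Lipschitz and nondecreasing with $G(0)=0$. The Sobolev inequality holds on the fixed Lipschitz sets $\Omega^\pm$. The test functions belong to $V_D$. The surface term may be dropped because $[y][G(y)]\ge0$. ∎

**Lemma 8.** The cell function exists, is unique, and satisfies
$$\|b\|_\infty\lesssim1,\qquad\|h\nabla b\|\lesssim\|h\|_1\quad(h\in H^1(\Omega)).\tag{2}$$

*Proof.* We have $\int_\Gamma\gamma[v]=-\int_O\operatorname{div}(\gamma Xv)$. So, for $\chi=1_++b$, equation (1) reads
$$e(\chi,v)=\int_O(F_0v+F\cdot\nabla v),\qquad |F_0|+|F|\lesssim1.$$
In case (B), the Lax–Milgram theorem and Lemma 7 give a unique solution, and it is uniformly bounded.

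In case (F), first truncate $F_0,F$ to a large ball. Test with $w^2\chi$, where $w=e^{-|x-x_0|/2}$. Since
$$e(\chi,w^2\chi)=\|w\chi\|_1^2-\|\chi\nabla w\|^2\ge\tfrac34\|w\chi\|_1^2,$$
we get $\|w\chi\|_1\lesssim1$, uniformly in $x_0$ and in the truncation. Pass to a weak limit and apply Lemma 7.

For any bounded solution, testing with $h^2\chi$, where $h\in C_c^\infty(\overline\Omega)$, gives $\|h\nabla\chi\|\lesssim(1+\|\chi\|_\infty)\|h\|_1$. This proves (2) by density. It also justifies the weighted test for the difference of two bounded solutions, which gives uniqueness. ∎

## 3. Proof of Theorems 1 and 2

### Step 1. The commutator

Let $h\in H^2(\Omega)$ and $v\in H^1(O)$. By (2), applied to $h$ and to its first derivatives, the integral
$$e(b,hv)=\int_O(h\nabla b\cdot\nabla v+v\nabla b\cdot\nabla h+bhv)$$
converges absolutely and is $O(\|h\|_2\|v\|_1)$. In particular, $\kappa$ is finite.

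Approximating $h$ by functions in $C_c^\infty(\overline\Omega)$, we obtain
$$(1_++b)h\in V_D,\qquad e(b,hv)=\int_\Gamma\gamma h[v]\quad(v\in V_D).\tag{3}$$
Thus $a(b,hv)=0$ whenever $[v]=0$. Consequently,
$$a(b,hv)=\langle\lambda,hk\rangle\qquad\text{if }k\in\mathcal N\text{ and }[v]=k\text{ on }\Gamma.\tag{4}$$

For $h\in\mathcal N$ define
$$\rho_h(v)=e(bh,v)-e(b,hv)=a(bh,v)-a(b,hv).$$
Then
$$\rho_h(v)=\int_O(b\nabla h\cdot\nabla v-v\nabla b\cdot\nabla h)=\int_Ob\,(2\nabla h\cdot\nabla v+v\Delta h).\tag{5}$$
For $v$ smooth on each side and of bounded support, the last equality is Green's formula for $h$ and $bv$ on $\Omega^\pm$. There are no boundary terms because $h\in\mathcal N$. The general case follows by density.

Define $Eh\in V_D$ by $e(Eh,v)=\rho_h(v)$ for all $v\in V_D$. By (5),
$$\|Eh\|_1\lesssim M_1\|h\|_2 .$$

### Step 2. Two exact identities

Let $u=R^\gamma f$, and let $h\in\mathcal N$ be any function with $h=[u]$ on $\Gamma$. By (3),
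$$u+bh=(u-1_+h)+(1_++b)h\in V_D .$$
For $v\in V_D$, again by (3),
$$e(u+bh,v)=(f,v)-\int_\Gamma\gamma h[v]+e(b,hv)+\rho_h(v)=(f,v)+\rho_h(v).$$
Therefore
$$Tf=bh-Eh.\tag{6}$$
This proves part 3 of Theorem 1. In case (B), take $h=1$ and let $f_0$ be given by Lemma 5(c). Then $\rho_h=0$, so $Tf_0=b$.

Now pair (6) with $f$. By (4),
$$(bh,f)=a(bh,u)=\langle\lambda,h^2\rangle+\rho_h(u).$$
Since $R_Df=u+bh-Eh$,
$$(Eh,f)=e(Eh,R_Df)=\rho_h(u)+\rho_h(bh)-\|Eh\|_1^2 .$$
The first expression in (5) gives $\rho_h(bh)=\|b\nabla h\|^2$. Subtracting, we obtain
$$\boxed{(Tf,f)=\langle\lambda,h^2\rangle-\|b\nabla h\|^2+\|Eh\|_1^2 .}\tag{7}$$

### Step 3. The nonlinear terms are $O(m)$

We claim that
$$\int_O|b|v^2\lesssim m\|v\|_1^2\qquad(v\in H^1(O)).\tag{8}$$
Extend $v^\pm$ to $\mathbb R^n$ and localize to unit balls. For $n\le4$, use Hölder's inequality and $H^1\subset L^4$.

For $n\ge5$, use the Fefferman–Phong inequality [17]. For $1<p\le n/2$ it states that
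$$\int|W|v^2\le C_{n,p}\sup_{x,\,r>0}\Big(r^{2-n/p}\|W\|_{L^p(B(x,r))}\Big)\int|\nabla v|^2 .$$
Take $p=2$ and let $W$ be the restriction of $b$ to a unit ball. The supremum is then at most $m$. This proves (8).

Since $b$ is bounded, (8) gives $M_1^2\lesssim m$. Hence (7) yields
$$|(Tf,f)-\langle\lambda,h^2\rangle|\lesssim m\|h\|_2^2 .$$
Both $T$ and the form $\langle\lambda,hk\rangle$ are symmetric. The two directions of Lemma 5(c) and polarization therefore give
$$\|T\|\lesssim\kappa+m,\qquad\kappa\lesssim\|T\|+m.\tag{9}$$

### Step 4. The bound $m\lesssim\min\{\|T\|,\kappa\}$

By (6) and Lemma 5(c), $\|bh-Eh\|\lesssim\|T\|\,\|h\|_2$ for all $h\in\mathcal N$.

Define also $E'h\in H^1(O)$ by $a(E'h,v)=\rho_h(v)$ for all $v\in H^1(O)$. Then $a(bh-E'h,v)=a(b,hv)$. Taking $v=R^\gamma g$ and using (4), we get
$$(bh-E'h,g)=\langle\lambda,hh_g\rangle .$$
Hence $\|bh-E'h\|\lesssim\kappa\|h\|_2$.

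It now suffices to prove the following claim.

*Let $\mathcal E$ be $E$ or $E'$, and put $Yh=bh-\mathcal Eh$. If $\|Yh\|\le\delta\|h\|_2$ for all $h\in\mathcal N$, then $m\lesssim\delta$.*

**The unit scale.** By (5),
$$\|\mathcal Eh\|_1\le2\|b\nabla h\|+\|b\Delta h\|.\tag{10}$$
In case (B), take $h=1$. In case (F), let $h$ be the sum of $\exp(-\alpha\sqrt{1+|x-x_0|^2})$ and its reflection in $\Gamma$. Then $h\in\mathcal N$ and $|\nabla h|+|\Delta h|\le C\alpha h$.

For a small fixed $\alpha$, (10) gives $\|\mathcal Eh\|\le\frac12\|bh\|$ in both cases. Thus $\|bh\|\le2\delta\|h\|_2$, and so
$$\sup_x\|b\|_{L^2(B(x,1))}\lesssim\delta.\tag{11}$$

**Smaller scales.** Fix $x\in\overline\Omega$. Put $r_j=2^{-j}r_0$ and $B_j=B(x,r_j)\cap\Omega$, and let $h_j$ be the cutoff for $B_j$ from Lemma 6. Then
$$\|Yh_j\|\lesssim\delta r_j^{n/2-2},\qquad b=Yh_j+\mathcal Eh_j\quad\text{on }B_j.$$
Since $h_j$ is constant on $B_j$, the functional $\rho_{h_j}$ vanishes on functions supported there. So $\mathcal Eh_j$ solves a homogeneous equation in $B_j$, and Lemma 7 applies to it. For $E$ we use the lemma with $\gamma'=0$. For $E'$ we use it with $D=\emptyset$ and $\gamma'=\gamma$.

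By (10) and (11), $\sup_{B_1}|\mathcal Eh_0|\lesssim\delta$. For $j\ge1$ we have $\mathcal Eh_j-\mathcal Eh_{j-1}=Yh_{j-1}-Yh_j$ on $B_j$. Hence
$$\sup_{B_{j+1}}|\mathcal Eh_j-\mathcal Eh_{j-1}|\lesssim r_j^{-n/2}\|Yh_{j-1}-Yh_j\|\lesssim\delta r_j^{-2}.$$
Summing the geometric series gives $\sup_{B_{j+1}}|\mathcal Eh_j|\lesssim\delta r_j^{-2}$. Therefore $\|b\|_{L^2(B_{j+1})}\lesssim\delta r_j^{n/2-2}$. Together with (11), this proves the claim.

### Step 5. Conclusion

Step 4 and (9) give $\|T\|\asymp\kappa$ and $M_1^2\lesssim m\lesssim\|T\|$.

Next take $h=h_f$ in the identity $\langle\lambda,h^2\rangle=(bh,f)-\rho_h(u)$. By (5) and (8),
$$|\langle\lambda,h^2\rangle|\le\|bh\|\|f\|+2\int_O|b||\nabla h||\nabla u|+\|bu\|\|\Delta h\|\lesssim(M_2+m)\|f\|^2 .$$
Testing $M_2$ on cutoff functions shows that $m\lesssim M_2$. So Step 3 gives $\|T\|\lesssim M_2$.

For $n\le3$, the local embedding $H^2\subset L^\infty$ gives $M_2\lesssim\sup_x\|b\|_{L^2(B(x,1))}\le m$. This completes the proof of Theorem 1. ∎

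### Proof of Theorem 2

Make the replacements
$$V_D\to V_K,\qquad1_+\to1,\qquad[v]\to v,\qquad\int_\Gamma\gamma\,\cdot\ \to\int_\Omega q\,\cdot\ .$$
Lemma 5(c) becomes the standard fact that $R^q:L^2\to\mathcal N$ is an isomorphism. Lemma 6 is needed only without an edge. Lemmas 7 and 8 keep their proofs, since $V_K$ is stable under multiplication by cutoffs and under $y\mapsto G(y)$.

Formula (3) follows from the same approximation, and (4) is now the definition of $\lambda$. In Step 2 we have $h=u$, so $u+bh=(1+b)h\in V_K$. All other lines of Steps 1–5 are unchanged. ∎

**Remark (the domains of [1]).** Let $\Gamma=\{x_n=0\}$, and let $\Omega,\Omega'$ be any open sets containing a slab $\{|x_n|<\ell\}$. Then the corresponding errors satisfy $\|T\|\asymp\|T'\|$, with constants depending only on $\ell$.

To see this, let $\vartheta(x_n)$ be a cutoff supported in the slab and equal to $1$ near $\Gamma$. Let $u'$ solve the $\delta'$ problem in $\Omega'$ with datum $f'$. Then $\vartheta u'=R^\gamma f$ in $\Omega$, with $\|f\|\lesssim\|f'\|$. Put $z=Tf$. The function $u'+\vartheta z$ has no jump on $D$, and for $v\in V_D$ on $\Omega'$,
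$$e(u'+\vartheta z,v)=(f',v)+\int z\,(2\nabla\vartheta\cdot\nabla v+v\Delta\vartheta).$$
Hence $\|T'f'\|\lesssim\|z\|\lesssim\|T\|\|f'\|$. Now exchange the two domains.

## 4. Periodic sieves

In case (F), let $p_D$ be the equilibrium potential of $D$ for $1-\Delta$. It is even in $x_n$, takes values in $[0,1]$, and equals $1$ on $D$. Moreover, $(1-\Delta)p_D$ is a positive measure on $\overline D$ that annihilates compactly supported $H^1$ functions vanishing on $D$.

For constant $\gamma$ and any $D$, substitution in (1) shows that
$$b=-\tfrac12(1+2\gamma)\operatorname{sign}(x_n)\Big(p_D-\frac{2\gamma}{1+2\gamma}e^{-|x_n|}\Big).\tag{12}$$
In this case Theorem 1 thus expresses $\|T\|$ through the equilibrium potential of the holes alone.

### Proof of Theorem 3

We may assume $H\subset B(0,1)$. Note that $d^{n-2}\asymp\varepsilon^{n-1}$, so $d=o(\varepsilon)$.

Let $G$ be the fundamental solution of $1-\Delta$, and let $\sigma$ be the part of $(1-\Delta)p_D$ on $\overline{dH}$. Then
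$$p_D=G_\varepsilon*\sigma,\qquad G_\varepsilon=\sum_{k\in\mathbb Z^{n-1}}G(\cdot-\varepsilon k).$$
In terms of the heat kernel $P_\tau$ of $\mathbb R^n$,
$$G_\varepsilon(x)=\tfrac12\varepsilon^{1-n}e^{-|x_n|}+G(x)+\varepsilon^{2-n}g_\varepsilon(x/\varepsilon),\tag{13}$$
$$g_\varepsilon(y)=\int_0^\infty e^{-\varepsilon^2\tau}\Big(\sum_{k\ne0}P_\tau(y-k)-(4\pi\tau)^{-1/2}e^{-y_n^2/4\tau}\Big)\,\mathrm d\tau .$$
Suppose $|y_i|\le3/4$ for $i<n$. The bracket is $O(\tau^{-1/2})$ for $\tau\le1$. By Poisson summation it is $O(\tau^{-n/2})$ for $\tau\ge1$. So $g_\varepsilon$ is uniformly bounded there, and $g_\varepsilon(y)\to c_n:=g_0(0)$ as $(\varepsilon,y)\to0$.

For $n=3$, put $s=1/(4\pi\tau)$. The integrand of $c_3$ is $s^{3/2}\Phi(s)$, where
$$\Phi(s)=\sum_{k\in\mathbb Z^2\setminus0}e^{-\pi s|k|^2}-\frac1s .$$
For $s\ge1$ we have $s\sum_{k\ne0}e^{-\pi s|k|^2}\le\sum_{k\ne0}e^{-\pi|k|^2}<1$, so $\Phi(s)<0$. Poisson summation gives $\Phi(1/s)=s\Phi(s)$. Hence $\Phi<0$ everywhere, and $c_3<0$.

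**The effective coefficient.** Put $\theta=\frac12\varepsilon^{1-n}|\sigma|$, where $|\sigma|$ is the total mass. Then
$$p_D=\theta e^{-|x_n|}+w,$$
where $w$ has mean zero on every horizontal period cell. In particular, $0<\theta\le1$ and $|w|\le1$.

Let $\sigma_H$ be the equilibrium measure of the single hole $dH$ for $1-\Delta$, and let $C_H$ be its mass. On the hole, $G$ equals the Newton kernel up to a factor $1+O(d)$. Hence $C_H=(1+O(d))\operatorname{cap}(dH)$.

Integrate $p_D=1$ against $\sigma_H$. By reciprocity, $\int G*\sigma\,\mathrm d\sigma_H=|\sigma|$. So (13) gives
$$C_H=\theta C_H+2\theta\varepsilon^{n-1}+2\theta\varepsilon(c_n+o(1))C_H .$$
Define $\gamma_\varepsilon$ by $\theta=2\gamma_\varepsilon/(1+2\gamma_\varepsilon)$. The last display becomes
$$\gamma_\varepsilon^{-1}=\gamma_*^{-1}+4c_n\varepsilon+o(\varepsilon).$$
In particular, $|\sigma|\asymp d^{n-2}$. By (12),
$$|b|\asymp|w+\beta e^{-|x_n|}|,\qquad\text{where }\beta\text{ is a constant with }|\beta|\asymp|\gamma-\gamma_\varepsilon|.\tag{14}$$

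**The size of $w$.** Let $Q=(-\varepsilon/2,\varepsilon/2)^{n-1}\times(0,\varepsilon)$. By (13), $w=G*\sigma+O(\varepsilon)$ in $Q$. Therefore, in $Q$,
$$|w|\lesssim\min\{1,(d/|x|)^{n-2}\},\qquad w\gtrsim(d/|x|)^{n-2}\quad\text{for }2d\le|x|\le c\varepsilon,$$
with a small fixed $c$. Integration gives
$$\|w\|_{L^2(Q)}^2\asymp\varepsilon^{n-1}\omega_\varepsilon^2 .$$
For $|x_n|\ge\varepsilon$, the Fourier series of $G_\varepsilon$ in the horizontal variables gives $|w|\lesssim\varepsilon e^{-|x_n|/\varepsilon}$.

The two terms in (14) are orthogonal on each horizontal period cell. Integrating over a box of size comparable to $1$, made of whole cells, gives
$$m\gtrsim|\gamma-\gamma_\varepsilon|+\omega_\varepsilon .$$

For the upper bound, split $v\in H^1(Q)$ into its mean and a remainder. Use $|w|\lesssim d/|x|$ and apply the Hardy and Poincaré inequalities to the remainder. This gives
$$\|wv\|_{L^2(Q)}^2\lesssim\omega_\varepsilon^2\varepsilon^{-1}\|v\|_{L^2(Q)}^2+d^2\|\nabla v\|_{L^2(Q)}^2 .$$
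Sum over the cells on both sides of $\Gamma$. Use $d\lesssim\omega_\varepsilon$ and the trace bound $\sup_{x_n}\|v(\cdot,x_n)\|_{L^2}\lesssim\|v\|_1$. By the same trace bound, the region $|x_n|\ge\varepsilon$ contributes $O(\varepsilon^3\|v\|_1^2)$. Hence
$$M_1\lesssim|\gamma-\gamma_\varepsilon|+\omega_\varepsilon .$$
Since $m\lesssim\|T\|\lesssim M_1$ by Theorem 1, the proof is complete. ∎

Theorem 1 also gives a lower bound valid for all arrangements of small holes.

**Proposition 9.** In either geometry, let $\Gamma_0\Subset\Gamma$ be a geodesic ball on which $\gamma\ge\gamma_0>0$. There are $c,c'>0$, depending only on $\Omega,\Gamma,\Gamma_0,\gamma_0,L$, with the following property. If $D\cap\Gamma_0$ is covered by $N$ balls of radius $r=cN^{-1/(n-1)}$, then
$$\|T\|\ge c'N^{-3/(2n-2)}.$$

*Proof.* For small $c$, choose $2N$ points of $\Gamma_0$ at distance at least $10r$ from each other and from $\Gamma\setminus\Gamma_0$ and $\partial\Omega$. At least $N$ of the balls $B_i$ of radius $r$ about these points miss $D$.

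In each such ball take a nonnegative cutoff $\varphi_i$ at scale $r$ with $\partial_\nu\varphi_i=0$. Testing (1) with $1_+\varphi_i$ gives
$$\gamma_0r^{n-1}\lesssim\int_\Gamma\gamma\varphi_i=\int_{\Omega^+}b\,(1-\Delta)\varphi_i\lesssim r^{n/2-2}\|b\|_{L^2(B_i)}.$$
Square and sum over $i$. This gives $Nr^{n+2}\le Cm^2\le C'\|T\|^2$. ∎

For $n=3$ and $N\asymp\varepsilon^{-2}$ the bound is $\varepsilon^{3/2}$. Theorem 3 attains it with $\gamma=\gamma_\varepsilon$.

## 5. Random sieves

We work in the setting of Theorem 4 and write $H_x$ for the hole centred at $x$. Following Lindeberg's replacement method, we exchange the coefficient $\gamma$ for holes, one hole at a time.

Let $D'$ be a union of at most $N$ holes, and let $\gamma'=\theta\gamma$ with $0\le\theta\le1$. Let $a'$ be the form $a$ with coefficient $\gamma'$. Denote its resolvents on $V'=V_{D'}$ and on $V'_x=V_{D'\cup H_x}$ by $R'$ and $R'_x$. With a small fixed $r_0$, put
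$$s=s(x)=\min\{r_0,\operatorname{dist}(x,D'\cup\partial\Omega)\}.$$

**Lemma 10.** We have $\|R'-R'_x\|\lesssim d$. If $\|f\|=1$ and $u=R'f$, then for almost every $x\in\Gamma$,
$$(f,(R'-R'_x)f)=2d\,[u](x)^2+O\big(d\min\{1,d/s\}+d^{3/2}\big).$$

*Proof.* For $y\in V'$, let $|y|_x$ be the distance from $y$ to $V'_x$ in the norm of $a'$. Since $R'_xf$ is the $a'$-orthogonal projection of $u$ onto $V'_x$, the left side equals $|u|_x^2$. Lemma 7 with $p=2$ gives $\|u\|_\infty\lesssim1$.

Let $\eta$ be a cutoff equal to $1$ on $B(x,d)$ and supported in $B(x,2d)$. Then
$$|u|_x^2\le a'(\eta u,\eta u)=(f,\eta^2u)+\|u\nabla\eta\|^2\lesssim d .$$
This proves the norm bound. It also proves the formula when $s\le C_1d$, for a large fixed $C_1$. Assume from now on that $s>C_1d$.

*Freezing $u$.* On each of $\Omega^\pm$, let $u_1$ solve the problem in Lemma 5(a) with data $f$ and $\gamma'[u]$. Then $\|u_1\|_2\lesssim1$. The difference $u-u_1$ is bounded and solves the homogeneous Neumann problem in each half of $B(x,s)$. So its gradient is $O(1/s)$ in $B(x,s/2)$. Hence
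$$\|\nabla u\|_{L^6(O\cap B(x,2d))}\lesssim1+d^{1/2}/s .$$
Define $y=\eta\,(u-u^\pm(x))$ on $\Omega^\pm$. The Morrey and Hölder inequalities give
$$\|y\|_1\lesssim d^{1/2}(d^{1/2}+d/s),\qquad[y]=[u]-[u](x)\ \text{ on }H_x.\tag{15}$$

*The conductance of one hole.* Use coordinates $\xi$ centred at $x$, consisting of normal coordinates on $\Gamma$ and the signed distance $\xi_3$. The metric is $\mathrm{Id}+O(|\xi|)$, and $H_x$ is a flat disc of radius $d$.

The Newtonian equilibrium potential $U$ of this disc has energy $8d$. For $|\xi|\ge2d$ it satisfies $U\lesssim d/|\xi|$ and $|\nabla U|\lesssim d/|\xi|^2$. Put $Z_0=\frac12\operatorname{sign}(\xi_3)U$. For the flat Dirichlet integral, $Z_0$ has energy $2d$ and is orthogonal to all decaying finite-energy functions with no jump on the disc.

Let $Z=\vartheta Z_0$, where $\vartheta$ is a cutoff equal to $1$ for $|\xi|\le s/4$ and to $0$ for $|\xi|\ge s/2$. Then $Z\in V'$ and $[Z]=1$ on $H_x$. In the flat metric, orthogonality gives
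$$\int|\nabla Z|^2=2d+\int Z_0^2|\nabla\vartheta|^2=2d+O(d^2/s).$$
For $v\in V'_x$ it gives, using $H^1\subset L^6$,
$$\int\nabla Z\cdot\nabla v=\int(Z_0\nabla v-v\nabla Z_0)\cdot\nabla\vartheta=O(ds^{-1/2})\|v\|_1 .$$
The metric and the lower-order terms of $a'$ are controlled by
$$\int|\xi||\nabla Z|^2+\|[Z]\|^2_{L^2(\Gamma)}\lesssim d^2|\log d|,\qquad
\big\||\xi|\nabla Z\big\|+\|Z\|+\|[Z]\|_{L^{4/3}(\Gamma)}\lesssim d,$$
together with the trace embedding $H^1(\Omega^\pm)\subset L^4(\Gamma)$. Thus
$$a'(Z,Z)=2d+O(d^2/s+d^{3/2}),$$
and the projection of $Z$ onto $V'_x$ has norm $O(ds^{-1/2})$. By Pythagoras,
$$|Z|_x^2=2d+O(d^2/s+d^{3/2}).$$

Finally, $u-[u](x)Z-y\in V'_x$. So $|u|_x=|[u](x)|\,|Z|_x+O(\|y\|_1)$. Square this and use (15). ∎

### Proof of Theorem 4

Let $R''$ be the resolvent on $V'$ with coefficient $\gamma'+g\ge0$. For $\|f\|=1$, the resolvent identity and the trace inequality give
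$$(f,(R'-R'')f)=\int_\Gamma g[R'f]^2+O(\|g\|_\infty^2).\tag{16}$$

**Upper bound.** Let $x$ have density $\gamma/I$. For $\tau\ge d$, transversality and $Nd\asymp1$ give
$$\mathbb P(s(x)<\tau)\lesssim N(\tau+d)^2+\tau\lesssim N\tau^2 .$$
Hence, for every configuration $D'$,
$$\mathbb E\min\{1,d/s\}=d\int_d^\infty\tau^{-2}\,\mathbb P(s<\tau)\,\mathrm d\tau\lesssim d\int_0^\infty\min\{\tau^{-2},N\}\,\mathrm d\tau\lesssim N^{-1/2}.$$
Since $2d/I=1/N$, Lemma 10 gives
$$\mathbb E\,(f,(R'-R'_x)f)=\frac1N\int_\Gamma\gamma[R'f]^2+O(N^{-3/2}).\tag{17}$$

Let $R_k$ be the resolvent with holes $H_{x_1},\dots,H_{x_k}$ and coefficient $(1-k/N)\gamma$. Then $R_0=R^\gamma$ and $R_N=R_D$.

Take $D'=\bigcup_{j<k}H_{x_j}$, $\gamma'=(1-k/N)\gamma$ and $g=\gamma/N$. Then $R_k=R'_{x_k}$ and $R_{k-1}=R''$. The main terms in (16) and (17) cancel. As all the operators are symmetric,
$$\|R_k-R_{k-1}\|\lesssim N^{-1},\qquad\big\|\mathbb E(R_k-R_{k-1}\mid x_1,\dots,x_{k-1})\big\|\lesssim N^{-3/2}.$$
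So $Tf_0=\sum_k(R_k-R_{k-1})f_0$ is the sum of two terms. One is the final value of an $L^2(\Omega)$-valued martingale with increments $O(1/N)$. The other has norm $O(N^{-1/2})$.

A Hilbert-space martingale $W_k$ with $W_0=0$ and increments bounded by $\alpha$ satisfies
$$\mathbb P(\|W_N\|\ge r)\le2e^{-r^2/(2N\alpha^2)}$$
by [18, Theorem 3.5]. This gives the asserted tail bound for $\|Tf_0\|$. Part 4 of Theorem 1 transfers it to $\|T\|$.

**Lower bound.** We use Le Cam's two-point argument. Choose a smooth $h\in\mathcal N$ such that $h^2$ is not constant on $\{\gamma>0\}$. Put
$$\psi=h^2-I^{-1}\int_\Gamma\gamma h^2,\qquad\tilde\gamma=\gamma\,(1+AN^{-1/2}\psi).$$
Then $\int\tilde\gamma=I$, so $\tilde\gamma$ leads to the same radius $d$. Let $\tilde{\mathbb P}$ be the corresponding law of the centres.

By the upper bound there is $\tau$, independent of $A$, such that for large $N$,
$$\mathbb P\big(\|R_D-R^\gamma\|\le\tau N^{-1/2}\big)\ge\tfrac12,\qquad\tilde{\mathbb P}\big(\|R_D-R^{\tilde\gamma}\|\le\tau N^{-1/2}\big)\ge\tfrac12 .$$
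We have $\int\gamma\psi h^2=\int\gamma\psi^2>0$. By (16) and Lemma 5(c), we can therefore fix $A$ so that, for large $N$,
$$\|R^\gamma-R^{\tilde\gamma}\|\ge2(\tau+1)N^{-1/2}.$$
Every operator $S$ is then at distance at least $(\tau+1)N^{-1/2}$ from one of these two resolvents. So the event $\mathcal A=\{\|R_D-S\|\ge N^{-1/2}\}$ has probability at least $1/2$ under $\mathbb P$ or under $\tilde{\mathbb P}$.

In the second case, the Cauchy–Schwarz inequality gives
$$\tfrac14\le\mathbb P(\mathcal A)\,\mathbb E\Big(\frac{\mathrm d\tilde{\mathbb P}}{\mathrm d\mathbb P}\Big)^2\le\mathbb P(\mathcal A)\Big(1+\frac{A^2\|\psi\|_\infty^2}N\Big)^N\le\mathbb P(\mathcal A)\,e^{A^2\|\psi\|_\infty^2}.$$
In both cases $\mathbb P(\mathcal A)\ge c'$. ∎

## References

1. A. Khrabustovskyi, *Operator estimates for Neumann sieve problem*, arXiv:2209.08775.
2. A. Khrabustovskyi, *The Neumann sieve problem revisited*, arXiv:2402.16451.
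3. V. A. Marchenko, E. Ya. Khruslov, *Boundary Value Problems in Domains with a Fine-Grained Boundary*, Naukova Dumka, 1974.
4. F. Murat, *The Neumann sieve*, in *Nonlinear Variational Problems*, Pitman, 1985.
5. G. Dal Maso, G. Franzina, D. Zucco, *Transmission conditions obtained by homogenisation*, Nonlinear Anal. 177 (2018).
6. M. Baştuğ, *Homogenization of the random Neumann sieve problem under minimal assumptions on the size of the perforations*, arXiv:2512.14384.
7. A. Khrabustovskyi, O. Post, *Operator estimates for the crushed ice problem*, Asymptot. Anal. 110 (2018).
8. C. Anné, O. Post, *Wildly perturbed manifolds: norm resolvent and spectral convergence*, J. Spectr. Theory 11 (2021).
9. D. I. Borisov, J. Kříž, *Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit*, arXiv:2204.04829.
10. R. Figari, E. Orlandi, S. Teta, *The Laplacian in regions with many small obstacles: fluctuations around the limit operator*, J. Stat. Phys. 41 (1985).
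11. A. Giunti, *Convergence rates for the homogenization of the Poisson problem in randomly perforated domains*, arXiv:2007.13386.
12. D. Borisov, R. Bunoiu, G. Cardone, *On a waveguide with frequently alternating boundary conditions: homogenized Neumann condition*, Ann. Henri Poincaré 11 (2010).
13. G. Dal Maso, A. Garroni, *New results on the asymptotic behavior of Dirichlet problems in perforated domains*, Math. Models Methods Appl. Sci. 4 (1994).
14. D. I. Borisov, *Homogenization for operators with arbitrary perturbations in coefficients*, J. Differential Equations 369 (2023).
15. M. Mitrea, M. Taylor, A. Vasy, *Lipschitz domains, domains with corners, and the Hodge Laplacian*, Comm. Partial Differential Equations 30 (2005); arXiv:math/0408438.
16. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
17. C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. 9 (1983). See also F. Chiarenza, M. Frasca, *A remark on a paper by C. Fefferman*, Proc. Amer. Math. Soc. 108 (1990).
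18. I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994).
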